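\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\unt}{\mathrm{u}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\mcg}{\mathrm{mcg}}
\newcommand{\LCS}{\varGamma}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fU}{\mathfrak{U}}
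\newcommand{\sG}{\mathsf{G}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mbar}{\overline{M}}
\newcommand{\nbar}{\overline{N}}

\title{Homological representation functors of motion groups and mapping class groups -- a short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Palmer and Souli\'e showed that the actions of mapping class groups and motion
groups on the twisted homology of embedding spaces assemble into functors on
Quillen bracket categories, and that these functors have universal untwisted
versions. We give a short proof of their theorem. It works directly with
representatives of morphisms, so it needs neither a description of the morphism
spaces nor any split exact sequence. It also applies in dimension four, which
was previously excluded.
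\end{abstract}

\section*{Introduction}

A diffeomorphism of a pair of manifolds $(M,A)$ acts on the space of copies of a
closed manifold $Z$ in $M\smallsetminus A$. If this action lifts to a regular
covering, it gives a \emph{homological representation} over the group ring of
the deck transformation group. The best-known examples are Lawrence's
representations of the braid groups \cite{Lawrence}, one of which was shown to
be faithful by Bigelow \cite{Bigelow} and Krammer \cite{Krammer}. The main
theorem of Palmer and Souli\'e \cite[Th.~A]{PS} constructs such representations
coherently for a whole family of groups. The aim of this paper is to give a
simpler proof of that theorem.

\paragraph*{Homological representation functors.}
Consider a family $G_0\to G_1\to\cdots$ of mapping class groups or motion groups
of $d$-manifolds $M_0,M_1,\ldots$, each obtained from the previous one by a
boundary connected sum with a fixed manifold. The family is encoded by a Quillen
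bracket category $\cC$ with objects $M_n$; see Definition~\ref{def:family}. We
fix:
\begin{itemize}
\item a closed submanifold $Z\subset\bR^d$ and an open subgroup
$\sG\leq\Diff(Z)$, which determine an embedding space $X(M_n)$;
\item an integer $\ell\geq1$, which determines two regular coverings of $X(M_n)$
through the lower central series of a motion group and of a mapping class group
respectively;
\item a homological degree $i\geq0$.
\end{itemize}
We write $T^{\mot}(M_n)$ and $T^{\mcg}(M_n)$ for the two deck transformation
groups.

\begin{athm}\label{thm:A}
Let $d\geq2$, and let $T$ be either $T^{\mot}$ or $T^{\mcg}$. There is a group
$\cQ$, generated by homomorphic images of the groups $T(M_n)$, such that the
actions of the groups $G_n$ on twisted homology extend to a functor
\[
L_i(T)\colon\cC\longrightarrow\Mod^{\tw}_{\bZ[\cQ]},\qquad
M_n\longmapsto H_i(X(M_n);\bZ[\cQ]).
\]
The largest quotient of $\cQ$ on which all morphisms of $\cC$ act as the
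identity is $\cQ^{\unt}=\colim_n T(M_n)_{G_n}$, and there is an untwisted functor
\[
L^{\unt}_i(T)\colon\cC\longrightarrow\Mod_{\bZ[\cQ^{\unt}]},\qquad
M_n\longmapsto H_i(X(M_n);\bZ[\cQ^{\unt}]).
\]
\end{athm}

For $d\neq4$, this is \cite[Th.~A]{PS}, where the two coverings are denoted by
$\mathcal{F}_{(Z,\sG,\ell)}$ and $\mathscr{F}_{(Z,\sG,\ell)}$. The group used
there is $\cQ=\colim_nT(M_n)$, and the formula for the action on it presupposes
that morphisms of $\cC$ can be stabilised. Whenever they can, for instance for
surface braid groups, loop braid groups and mapping class groups of surfaces, we
obtain the same group and the same functors. For an arbitrary family we use the
free product of the groups $T(M_n)$, since the colimit need not carry a suitable
action; see Example~\ref{eg:no-action}.

\paragraph*{The method.}
Three observations replace the technical parts of the original argument.
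\begin{enumerate}
\item The morphism spaces of the bracket construction are quotients, and we only
need maps \emph{out of} them (Lemmas~\ref{lem:pi0} and \ref{lem:X}). This avoids
the Serre fibration theorem of \cite[\S1.3]{PS}. It also avoids the smooth
Schoenflies theorem, which is the source of the restriction $d\neq4$.
\item Each covering is given by a subgroup of $\pi_1(X(M))$ of the form
$\kappa^{-1}(\LCS_\ell(\Pi))$. Every homomorphism preserves $\LCS_\ell$, so one
commutative square shows that a morphism respects these subgroups
(Proposition~\ref{prop:T}). This avoids the split exact sequences of
\cite[\S1.2]{PS}, their functoriality and the comparison of their actions.
\item The untwisted group is the colimit of $T$ over the \emph{whole} category
$\cC$ (Proposition~\ref{prop:Q}), so untwisting involves no geometry.
\end{enumerate}
We use two classical facts about embedding spaces, recalled in
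Theorem~\ref{thm:classical}. They serve only to define the coverings and the
point-pushing homomorphism. We take definitions from \cite{PS}, but none of its
results. From \cite[Th.~B]{PS} we need only the statement about path-components,
which is reproved in Lemma~\ref{lem:pi0}; its other assertions are neither used
nor reproved.

\paragraph*{Earlier work.}
The spaces, the coverings, the colimit coefficients and the isotopy used to
treat identity morphisms all come from \cite{PS}. The use of the lower central
series to define the coverings goes back to Bellingeri, Godelle and Guaschi
\cite{BGG}. Defining a functor on a bracket category through representatives is
a standard device; see Randal-Williams and Wahl \cite[Prop.~2.4]{RW} and
Souli\'e \cite[Lem.~1.2]{Soulie}. The closest precedent for our approach is
\cite[\S1]{PSpoly}, where Palmer and Souli\'e give a direct construction for
configurations of points in surfaces. A recipe for one group at a time is given
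in \cite[\S3]{PSnil}.

\paragraph*{Outline.}
In \S\ref{s:categories} we recall the source categories. Theorem~\ref{thm:A} is
proved in \S\ref{s:construction}. In \S\ref{s:comparison} we compare the output
with that of \cite{PS} and recover the variants considered there, including the
one for Borel-Moore homology.

\paragraph*{General notation.}
Manifolds are smooth, and categories of manifolds are taken to be small. The
category of right $R$-modules is $\Mod_R$. The category $\Mod^{\tw}_R$ has the
same objects; a morphism in it is a ring endomorphism $\rho$ of $R$ together
with an additive map $\theta$ satisfying $\theta(vr)=\theta(v)\rho(r)$. The lower
central series is $\LCS_1(H)=H$, $\LCS_{\ell+1}(H)=[H,\LCS_\ell(H)]$. If $G$ acts
on a group $H$, then $H_G$ is the largest quotient group on which $G$ acts
trivially. Paths are composed from right to left, so deck transformations act on
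the right.

\section{Categories of decorated manifolds}\label{s:categories}

This section recalls the setting of \cite[\S1.1, \S1.4 and \S3.1]{PS}. Its only
result is Lemma~\ref{lem:pi0}.

\subsection{Decorated manifolds and their diffeomorphisms}

We fix $d\geq2$ and write $\bB=\bD^{d-1}\times[0,1]$. The \emph{base} of this
cylinder is $\bD^{d-1}\times\{0\}$ and its \emph{side} is
$\partial\bD^{d-1}\times[0,1]$.

\begin{defi}[Decorated manifolds]
A \emph{decorated manifold} is a $d$-manifold $M$, together with a compact
submanifold $A_M$ without boundary in its interior, and the germs along the base
of two disjoint embeddings $e_1,e_2\colon\bB\to M\smallsetminus A_M$. Each of
these meets $\partial M$ exactly in the base and the side. We leave the corners
around the two bases unrounded. A \emph{decorated diffeomorphism} $M\to N$ sends
$A_M$ onto $A_N$ and commutes with both germs. These form a groupoid $\cD_d$.
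\end{defi}

The groupoid $\cD_d$ is topologically enriched. Diffeomorphisms commuting with
$e_1$ and $e_2$ on $\bD^{d-1}\times[0,\epsilon]$ carry the Whitney topology; one
takes the colimit as $\epsilon\to0$ and declares all path-components to be open.
This topology is finer than the weak $C^\infty$ topology.

The boundary connected sum $L\natural M$ glues the second base of $L$ to the
first base of $M$, with $A_{L\natural M}=A_L\sqcup A_M$. Decorated
diffeomorphisms are glued in the same way. We suppress the canonical
associativity isomorphisms.

The cylinder $\bB$, with empty submanifold and a germ at each end, is a unit up
to isotopy. Indeed, view $\bB\natural M$ as $M$ with its cylinder $e_1$ prolonged
to $\bD^{d-1}\times[-1,1]$. Choose a diffeomorphism $u\colon[-1,1]\to[0,1]$ with
$u(t)=t+1$ near $-1$ and $u(t)=t$ near $1$. Extending $\id\times u$ by the
identity gives
\[
\upsilon_M\colon\bB\natural M\longrightarrow M,
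\]
and similarly on the right. The choices of $u$ form a convex set, and $u$ may be
taken to be the identity on $[\epsilon,1]$ for any $\epsilon>0$. Hence these maps
are natural and satisfy the unit axiom up to isotopy.

There is a variant $\cD_d^+$ in which $A_M$ is oriented. Everything below applies
to it, reading $\Diff^+(A_M)$ for $\Diff(A_M)$.

\subsection{The Quillen bracket construction}

Let $\cG\subseteq\cD_d$ be a full subgroupoid that contains $\bB$ and is closed
under $\natural$. Let $\cM\subseteq\cD_d$ be a subgroupoid whose morphism spaces
are unions of path-components, and which is closed under the left action of
$\cG$, including its associativity and unit isomorphisms.

\begin{defi}[Bracket construction \cite{Grayson,PS}]
The semicategory $\langle\cG,\cM\rangle$ has the objects of $\cM$. Its space of
morphisms from $M$ to $N$ is the quotient of
\[
\Phi=\bigsqcup_{L\in\mathrm{ob}(\cG)}\cM(L\natural M,N)
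\]
by the relation $(L,\varphi\circ(\sigma\natural\id_M))\sim(L',\varphi)$ for
$\sigma\in\cG(L,L')$. Composition is given by
\begin{equation}\label{eq:composition}
[L',\psi]\circ[L,\varphi]=[L'\natural L,\psi\circ(\id_{L'}\natural\varphi)].
\end{equation}
The same formulas, applied to isotopy classes, define a category
$\langle\pi_0\cG,\pi_0\cM\rangle$ with identities $[\bB,\upsilon_M]$. We regard a
morphism $g\colon M\to N$ of $\pi_0\cM$ as the morphism $[\bB,g\upsilon_M]$.
\end{defi}

\begin{lemm}\label{lem:pi0}
There is a canonical isomorphism
$\pi_0\langle\cG,\cM\rangle\cong\langle\pi_0\cG,\pi_0\cM\rangle$.
\end{lemm}

\begin{proof}
Let $S=\langle\pi_0\cG,\pi_0\cM\rangle(M,N)$. This is the quotient of the set
$\Phi$ by $\sim$ and by isotopy, so the surjection
$\Phi\to\pi_0(\Phi/{\sim})$ factors through $S$. Conversely, the path-components
of $\Phi$ are open, so $\Phi\to S$ is continuous when $S$ is discrete. It
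therefore induces a continuous map $\Phi/{\sim}\to S$, which is constant on
path-components. Thus $S$ and $\pi_0(\Phi/{\sim})$ are the same quotient of
$\Phi$. In both cases composition is given by \eqref{eq:composition}.
\end{proof}

We write $\fU_d=\langle\pi_0\cD_d,\pi_0\cD_d\rangle$. A functor on $\fU_d$
restricts to each $\langle\pi_0\cG,\pi_0\cM\rangle$.

\subsection{Families of groups}

\begin{defi}[Families]\label{def:family}
Fix decorated manifolds $P$ and $M_0$, and set $M_{n+1}=P\natural M_n$. A
\emph{family} is a pair $(\cG,\cM)$ as above in which the objects of $\cG$ are
the manifolds isomorphic to some $P^{\natural k}$ with $k\geq0$, and the
isomorphism classes of $\cM$ are represented, without repetition, by the $M_n$.
Its groups are $G_n=\pi_0\Aut_{\cM}(M_n)$. Its category $\cC$ is the full
subcategory of $\langle\pi_0\cG,\pi_0\cM\rangle$ on the objects $M_n$, which is a
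skeleton.
\end{defi}

When $\cM$ is full, the $G_n$ are mapping class groups. Families of motion groups
are encoded as in \cite[Constr.~3.1]{PS}, by taking $\Aut_{\cM}(M_n)$ to consist
of the \emph{braided} diffeomorphisms, namely those that are isotopic to the
identity once $A_{M_n}$ is forgotten.

We write $\iota_n=[P,\id]\colon M_n\to M_{n+1}$, and we call a composite of such
morphisms, possibly empty, \emph{canonical}. By \eqref{eq:composition}, we have
$\iota_ng=(\id_P\natural g)\iota_n$ for $g\in G_n$. Any morphism $M_n\to M_m$ is
of the form $[P^{\natural k},g]$ with $g\colon M_{n+k}\to M_m$ in $\cM$. Hence
$m=n+k$, and \emph{every morphism is a canonical morphism followed by an element
of $G_m$}.

\begin{defi}[Suspensions]
A \emph{suspension} of a family is a functor $\Sigma\colon\cC\to\cC$ such that
$\Sigma M_n=M_{n+1}$, $\Sigma g=\id_P\natural g$ for $g\in G_n$, and
$\Sigma f\circ\iota_n=\iota_m\circ f$ for all $f\colon M_n\to M_m$.
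\end{defi}

\begin{eg}
Suppose that $\pi_0\cG$ has a braiding $b$, as it does for surface braid groups,
loop braid groups and mapping class groups of surfaces. Following
\cite[Prop.~1.8]{RW} and \cite[\S1.1.1]{PSpoly}, set
\[
\Sigma[L,\varphi]=[L,(\id_P\natural\varphi)\circ(b_{P,L}^{-1}\natural\id)].
\]
This is well defined by naturality of $b$, and it is a functor by the hexagon
axiom. Both $\Sigma[L,\varphi]\circ\iota_n$ and $\iota_m\circ[L,\varphi]$ are
equal to $[P\natural L,\id_P\natural\varphi]$, so $\Sigma$ is a suspension.
\end{eg}

\section{Construction of the functors}\label{s:construction}

We construct the spaces in \S\ref{ss:spaces} and their coverings in
\S\ref{ss:coverings}, in both cases on all of $\fU_d$. We then take homology in
\S\ref{ss:homology} and choose the ground rings in \S\ref{ss:rings}.

\subsection{The spaces}\label{ss:spaces}

We identify $\bR^d$ with the interior of $\bB$. For a decorated manifold $M$, let
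$\mbar=M\natural\bB$ and let $W_M$ be the complement of $A_M$ in the interior of
$\mbar$. The added cylinder provides an inclusion $Z\subset W_M$.

\begin{defi}
The based space $X(M)$ is the path-component of $\Emb(Z,W_M)/\sG$ containing the
class $x_0$ of this inclusion. We write $K(M)=\pi_1(X(M),x_0)$.
\end{defi}

A decorated diffeomorphism $\varphi\colon L\natural M\to N$ determines an
embedding
\[
\widehat\varphi\colon\mbar\subset L\natural M\natural\bB
\xrightarrow{\ \varphi\natural\id\ }\nbar .
\]
It sends $W_M$ into $W_N$ and is the identity on the added cylinder. Composition
with $\widehat\varphi$ is therefore a based map
$X(L,\varphi)\colon X(M)\to X(N)$.

\begin{lemm}\label{lem:X}
These maps define a continuous semifunctor from $\langle\cD_d,\cD_d\rangle$ to
based spaces, and a functor from $\fU_d$ to the homotopy category of based
spaces. In particular, $K$ is a functor from $\fU_d$ to groups.
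\end{lemm}

\begin{proof}
A diffeomorphism of the form $\sigma\natural\id_M\natural\id_{\bB}$ is the
identity on $\mbar$, so $\widehat\varphi$ depends only on $[L,\varphi]$. The
embedding associated to the right-hand side of \eqref{eq:composition} is
$\widehat\psi\circ\widehat\varphi$, so composition is preserved.

The map $(\varphi,z)\mapsto\widehat\varphi\circ z$ is continuous on
$\cD_d(L\natural M,N)\times\Emb(Z,W_M)$, because composition is continuous in the
weak $C^\infty$ topology. It remains jointly continuous after dividing by $\sG$,
because the projection onto an orbit space is open. Hence
$\varphi\mapsto X(L,\varphi)$ is continuous for the compact-open topology, and it
descends continuously to $\Phi/{\sim}$. Joint continuity also shows that an
isotopy of $\varphi$ gives a based homotopy of $X(L,\varphi)$.

Finally, $\widehat{\upsilon}_M$ is $\id\times u|_{[0,1]}$ on the cylinder $e_1$
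and is the identity elsewhere. Replacing $u(t)$ by $(1-s)t+su(t)$, for
$s\in[0,1]$, joins it to the identity through embeddings that send $W_M$ into
itself and fix $Z$. Thus $X(\bB,\upsilon_M)$ is based homotopic to the identity.
\end{proof}

\subsection{The coverings}\label{ss:coverings}

We write $\Diff_c(W)$ for the group of compactly supported diffeomorphisms of
$W$. A family of its elements parametrised by a cube is understood to be
supported in one compact set.

\begin{thm}[Binz--Fischer \cite{BF}, Palais \cite{Palais}]\label{thm:classical}
Let $Z$ be a closed manifold and $W$ a manifold without boundary. Then
$\Emb(Z,W)$ is a principal $\Diff(Z)$-bundle over a Fr\'echet manifold. For each
embedding $z$, the map $\Diff_c(W)\to\Emb(Z,W)$ given by $\psi\mapsto\psi z$ has
the homotopy lifting property for cubes.
\end{thm}

Since $\Diff(Z)/\sG$ is discrete, $\Emb(Z,W)/\sG$ covers a Fr\'echet manifold and
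$\Emb(Z,W)$ is a fibre bundle over it. So covering space theory applies to
$X(M)$, and paths and homotopies in $X(M)$ lift along the map
$\psi\mapsto\psi x_0$.

\begin{defi}[Deck transformation groups]\label{def:T}
We consider two homomorphisms $\kappa_M\colon K(M)\to\Pi(M)$.

\emph{The motion version.} Let $\Pi(M)$ be the fundamental group of
\[
Y(M)=\Emb(A_M\sqcup Z,\operatorname{int}\mbar)/(\Diff(A_M)\times\sG),
\]
based at the inclusion. The homomorphism $\kappa_M$ is induced by the map
$X(M)\to Y(M)$ that adjoins the inclusion of $A_M$.

\emph{The mapping class version.} Let $\Pi(M)$ be the group of path-components of
the stabiliser of $x_0$ in $\Aut_{\cD_d}(\mbar)$, and let $\kappa_M$ be the
point-pushing map. That is, lift a loop $\alpha$ to a path $\alpha_t$ in
$\Diff_c(W_M)$ with $\alpha_0=\id$, and set $\kappa_M(\alpha)=[\alpha_1]$. This
is well defined by homotopy lifting. It is a homomorphism because $\alpha'_t$
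followed by $\alpha_t\alpha'_1$ is a lift of $\alpha\alpha'$.

In either version, we set
\[
T(M)=K(M)\big/\kappa_M^{-1}\bigl(\LCS_\ell(\Pi(M))\bigr).
\]
These are the groups $T^{\mot}(M)$ and $T^{\mcg}(M)$ respectively.
\end{defi}

\begin{prop}\label{prop:T}
In both versions, $T$ is a quotient of the functor $K$ on $\fU_d$.
\end{prop}

\begin{proof}
Let $f=[L,\varphi]\colon M\to N$. It is enough to find a homomorphism
$\beta\colon\Pi(M)\to\Pi(N)$ with
\begin{equation}\label{eq:square}
\kappa_N\circ K(f)=\beta\circ\kappa_M.
\end{equation}
Indeed, $\beta$ sends $\LCS_\ell(\Pi(M))$ into $\LCS_\ell(\Pi(N))$, so $K(f)$ then
descends to a homomorphism $T(M)\to T(N)$. This homomorphism is determined by
$K(f)$, so $T$ inherits the functor axioms from $K$, however $\beta$ was chosen.

The isomorphism $\varphi$ carries the data $(K,\Pi,\kappa)$ of $L\natural M$ to
those of $N$. We may thus assume that $N=L\natural M$ and $\varphi=\id$, so that
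$K(f)$ is induced by the inclusion $\mbar\subset\nbar$.

In the motion version, let $\beta$ be induced by the map $Y(M)\to Y(N)$ that
adjoins the inclusion of $A_L$. Both sides of \eqref{eq:square} are induced by
adjoining the inclusion of $A_L\sqcup A_M$.

In the mapping class version, let $\beta[\psi]=[\id_L\natural\psi]$. If
$\alpha_t$ lifts a loop $\alpha$ in $X(M)$, then $\id_L\natural\alpha_t$ lifts its
image in $X(N)$. Setting $t=1$ gives \eqref{eq:square}.
\end{proof}

\begin{rmk}
We used only that $\LCS_\ell$ assigns to each group a normal subgroup in a way
preserved by all homomorphisms. The proof therefore covers any \emph{functorial
quotient of groups} in the sense of \cite[\S2.1.6]{PS}.
\end{rmk}

\subsection{Twisted homology}\label{ss:homology}

Let $T$ be any quotient of the functor $K$, defined on
$\langle\pi_0\cG,\pi_0\cM\rangle$ or on a subcategory. Let $\widehat X(M)$ be the
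corresponding based regular covering of $X(M)$, with deck transformation group
$T(M)$.

\begin{defi}
A \emph{coefficient system} for $T$ consists of a functor $R$ to rings and a
functor $V$ to abelian groups, with a $(\bZ[T(M)],R(M))$-bimodule structure on
each $V(M)$, such that
\begin{equation}\label{eq:coefficients}
V(f)(t\cdot v\cdot r)=T(f)(t)\cdot V(f)(v)\cdot R(f)(r)
\end{equation}
for every morphism $f$. Writing $C_*$ for singular chains, the associated twisted
homology is
\[
H_i(X(M);V(M))=H_i\bigl(C_*(\widehat X(M))\otimes_{\bZ[T(M)]}V(M)\bigr).
\]
\end{defi}

\begin{prop}\label{prop:homology}
The right $R(M)$-modules $H_i(X(M);V(M))$ form a functor, in which a morphism $f$
acts by a map that is semilinear with respect to $R(f)$.
\end{prop}

\begin{proof}
Let $f=[L,\varphi]$. Since $K(f)$ descends to $T(f)$, the map $X(L,\varphi)$ has a
unique based lift $F\colon\widehat X(M)\to\widehat X(N)$, and
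$F(xt)=F(x)\,T(f)(t)$. By \eqref{eq:coefficients}, $F_*\otimes V(f)$ is a
well-defined semilinear chain map. Based lifts preserve identities and
composition, by uniqueness. A based homotopy lifts to a homotopy with the same
equivariance property, and its prism operator tensored with $V(f)$ is a chain
homotopy. The result now follows from Lemma~\ref{lem:X}.
\end{proof}

\subsection{Ground rings and untwisted representations}\label{ss:rings}

The remaining step is algebraic. Let $\cC$ be the category of a family and let
$T$ be any functor from $\cC$ to groups. We let $\cQ$ be either
\begin{itemize}
\item[(a)] the colimit of $T(M_0)\to T(M_1)\to\cdots$ along the maps
$T(\iota_n)$, if a suspension is given; or
\item[(b)] the free product of the groups $T(M_n)$, for an arbitrary family.
\end{itemize}
In both cases we write $j_n\colon T(M_n)\to\cQ$ for the canonical maps, and we set
$\cQ^{\unt}=\colim_{\cC}T$.

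\begin{prop}\label{prop:Q}
\textup{(i)} The morphisms $f\colon M_n\to M_m$ of $\cC$ act functorially on $\cQ$
by endomorphisms $f_{\cQ}$ such that $f_{\cQ}\circ j_n=j_m\circ T(f)$.

\textup{(ii)} The canonical map $p\colon\cQ\to\cQ^{\unt}$ is surjective. A
homomorphism $h$ with source $\cQ$ factors through $p$ if and only if
$h\circ f_{\cQ}=h$ for all $f$.

\textup{(iii)} There is a canonical isomorphism
$\cQ^{\unt}\cong\colim_nT(M_n)_{G_n}$.
\end{prop}

\begin{proof}
(i) We associate to $f$ morphisms $f^{(k)}\colon M_k\to M_{k+m-n}$ with
$f^{(n)}=f$. In case (a), we take $f^{(k)}=\Sigma^{k-n}f$ for $k\geq n$. In case
(b), we take $f^{(k)}$ to be the canonical morphism for all $k\neq n$. We then
define $f_{\cQ}$ by
\begin{equation}\label{eq:fQ}
f_{\cQ}\circ j_k=j_{k+m-n}\circ T(f^{(k)}).
\end{equation}
In case (a) these formulas are compatible, since
$f^{(k+1)}\iota_k=\iota_{k+m-n}f^{(k)}$. In case (b) no compatibility is required.
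In both cases $\id^{(k)}=\id$ and $(f'f)^{(k)}=(f')^{(k+m-n)}f^{(k)}$, so the
action is functorial. Taking $k=n$ gives the stated identity.

(ii) The groups $\cQ$ and $\cQ^{\unt}$ are generated by the images of the
$T(M_k)$, so $p$ is surjective. The maps $pj_k$ form the universal cocone on $T$,
so \eqref{eq:fQ} gives $pf_{\cQ}=p$. Conversely, suppose that $hf_{\cQ}=h$ for all
$f$. Then $hj_mT(f)=hj_n$ by (i). Thus the $hj_n$ form a cocone on $T$, and $h$
factors through $p$.

(iii) The morphisms of $\cC$ are generated by the $\iota_n$ and the groups $G_n$.
A cocone on $T$ is therefore the same as a sequence of $G_n$-invariant
homomorphisms compatible with the $\iota_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:T}, $T$ restricts to a quotient of $K$ on $\cC$. Take
$V(M_n)=R(M_n)=\bZ[\cQ]$, with $T(M_n)$ acting on the left through $j_n$, and take
$V(f)=R(f)=\bZ[f_{\cQ}]$. Condition \eqref{eq:coefficients} holds by
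Proposition~\ref{prop:Q}(i), so Proposition~\ref{prop:homology} gives the functor
$L_i(T)$.

Next, take $V(M_n)=R(M_n)=\bZ[\cQ^{\unt}]$, with $T(M_n)$ acting through $pj_n$,
and take $V(f)=R(f)=\id$. Condition \eqref{eq:coefficients} holds because
$pj_mT(f)=pj_n$. Proposition~\ref{prop:homology} gives $L_i^{\unt}(T)$, and all of
its maps are $\bZ[\cQ^{\unt}]$-linear. The assertions about $\cQ^{\unt}$ are
Proposition~\ref{prop:Q}(ii) and (iii).

Finally, for $g\in G_n$, the last step in the proof of Lemma~\ref{lem:X} shows
that $X(\bB,g\upsilon_{M_n})$ is based homotopic to composition with
$g\natural\id_{\bB}$. Both functors therefore extend the geometric actions of the
groups $G_n$.
\end{proof}

\section{Comparison and variants}\label{s:comparison}

This section is not needed for the proof of Theorem~\ref{thm:A}. It matches our
functors with those of \cite[\S2]{PS} and treats the additional versions defined
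there.

\subsection{Comparison with the original construction}

\paragraph*{The coverings.}
The space $X(M)$ is that of \cite[\S2.2.1]{PS}. The two maps $\kappa_M$ are the
first arrows of the exact sequences of \cite[\S1.2.1--\S1.2.2]{PS}. The deck
transformation group attached to such a sequence in \cite[\S2.1.6]{PS} is the
image of $K(M)$ in $\Pi(M)/\LCS_\ell$, which is $T(M)$. Hence Lemma~\ref{lem:X}
and Proposition~\ref{prop:T} give the continuous semifunctors of
\cite[\S2.2--\S2.3]{PS} on the whole of $\langle\cD_d,\cD_d\rangle$.
Proposition~\ref{prop:homology} gives their homology with general bimodule
coefficients.

\paragraph*{The untwisted functors.}
Let $D(M)$ be the group of all decorated diffeomorphisms of $M$ in the mapping
class version, and the subgroup of braided ones in the motion version. The
untwisted coverings of \cite{PS} have deck transformation groups
$T^{\unt}(M)=T(M)_{D(M)}$. For $f=[L,\varphi]\colon M\to N$ and $g\in D(M)$, we
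have
\[
fg=g'f,\qquad\text{where}\quad g'=\varphi(\id_L\natural g)\varphi^{-1}\in D(N).
\]
So $T^{\unt}$ is again a quotient of $K$ on $\fU_d$. If $G_n=\pi_0D(M_n)$, then
$\colim_nT^{\unt}(M_n)=\cQ^{\unt}$ by Proposition~\ref{prop:Q}(iii), and
$L_i^{\unt}(T)$ is the untwisted functor of \cite{PS}. The other case treated
there is that of $T^{\mcg}$ on a family of motion groups. It is
$L_i^{\unt}(T^{\unt})$, which is defined because
\S\ref{ss:homology}--\S\ref{ss:rings} apply to any quotient of $K$.
Theorem~\ref{thm:A} also untwists $T^{\mot}$ on families of full mapping class
groups, a case that is left aside in \cite[\S3.2.2]{PS}.

\paragraph*{The twisted functors.}
The coefficient system of \cite[\S2.2.3]{PS} is the group ring of
$\colim_kT(P^{\natural k}\natural M)$, on which $f$ acts through the morphisms
$\id_{P^{\natural k}}\natural f$. For non-invertible $f$, this notation
presupposes a suspension, and it then means $\Sigma^kf$. This is case (a) of
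\S\ref{ss:rings}.

We make no claim that $\iota_n$ acts as the identity on $\cQ$. If $M_0=\bB$, then
$G_n$ fixes the canonical morphism $M_0\to M_n$, so this would force every $G_n$
to act trivially on $\cQ$. The following example shows why the colimit cannot be
used for all families.

\begin{eg}\label{eg:no-action}
Let $d=2$ and $M_0=\bB$. Let $P$ be the disjoint union of a disc carrying $e_1$
and a one-holed torus carrying $e_2$, with $A_P=\emptyset$. Take $Z$ to be three
points, $\sG=\mathfrak{S}_3$, $\ell=3$ and $T=T^{\mot}$. The component containing
$Z$ does not change after the first step, so $\colim_nT(M_n)=T(M_1)$. This is the
three-strand braid group of the one-holed torus modulo $\LCS_3$. By
\cite[Prop.~3.13]{BGG}, it is a central extension of the first homology $\bZ^2$ of
the torus by an infinite cyclic group $\langle\sigma\rangle$, where $\sigma$
comes from $T(M_0)$ and $\sigma^2$ is a commutator.

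Suppose that $\cC$ acted on this colimit as in Proposition~\ref{prop:Q}(i), and
let $s$ be the action of $\iota_0$. Then $s(\sigma)=\sigma$. Since
$(g\natural\id)\iota_0=\iota_0$ for every automorphism $g$ of $P$, the image of
$s$ is fixed pointwise by the mapping class group of the torus. As
$\mathrm{SL}_2(\bZ)$ fixes no non-zero vector, this image lies in the abelian
group $\langle\sigma\rangle$. Hence $\sigma^2=s(\sigma^2)=1$, a contradiction.
\end{eg}

\subsection{Closed variants and Borel-Moore homology}

\paragraph*{The closed variant.}
Let $X'(M)$ be the path-component of $x_0$ in
$\Emb(Z,\mbar\smallsetminus A_M)/\sG$. The proof of Lemma~\ref{lem:X} applies
unchanged to $X'$. Choose a forward-complete vector field on $\mbar$ that points
strictly inwards along the boundary and vanishes near $A_M\cup Z$. In positive
time, its flow moves $\mbar\smallsetminus A_M$ into $W_M$. The natural inclusion
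$X(M)\subset X'(M)$ is therefore a based homotopy equivalence.

Moreover, within any given neighbourhood of a point of
$\Emb(Z,\mbar\smallsetminus A_M)/\sG$, the flow moves a smaller neighbourhood into
a contractible open subset of $\Emb(Z,W_M)/\sG$. So the former space is locally
path-connected and semi-locally simply-connected. Thus $X'$ carries coverings
with the same groups $T(M)$, and gives isomorphic functors in ordinary homology.

\paragraph*{Borel-Moore homology.}
Twisted Borel-Moore homology is functorial for proper maps and invariant under
proper homotopies. To use it in Proposition~\ref{prop:homology}, it therefore
suffices to check that the maps and homotopies of Lemma~\ref{lem:X} are proper on
$X'$.

Let $h_s$ be one of the isotopies of embeddings in that proof, possibly a
constant one. Its track
$(\mbar\smallsetminus A_M)\times[0,1]\to(\nbar\smallsetminus A_N)\times[0,1]$ is a
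closed embedding. The map $(z,s)\mapsto(h_sz,s)$ of embedding spaces thus has
closed image, consisting of the pairs $(z',s)$ with
$z'(Z)\subseteq\operatorname{im}(h_s)$. On this image it has the continuous
inverse $(z',s)\mapsto(h_s^{-1}z',s)$. It is $\sG$-equivariant and
path-components are closed, so it induces a closed embedding
$X'(M)\times[0,1]\to X'(N)\times[0,1]$. Its projection to $X'(N)$ is then proper.
Consequently Theorem~\ref{thm:A} also holds with $H_i^{\mathrm{BM}}(X'(M_n);-)$ in
place of $H_i(X(M_n);-)$.

\end{document}
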